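\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\lbrace #1 \right\rbrace}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Survival probabilities of autoregressive processes:\\ arbitrary decay and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p_N(x)$ be the probability that an autoregressive process stays below the barrier $x$ up to time $N$. For Gaussian innovations, the order of decay of $p_N(0)$ is known to fall into five classes, determined by the dominant roots of the characteristic polynomial. We show that there is no such classification if the innovations are fair coin tosses. First, for $\theta>1/2$, every positive sequence $(q_N)$ with $\theta\le q_{N+1}/q_N\le 1$ is, up to polynomial factors and for all barriers at once, the survival probability of an autoregressive process whose order depends only on $\theta$. Second, for one fixed order and rational coefficients, no algorithm can distinguish between any two of the following: $p_N(0)$ has a positive limit, decays polynomially, decays exponentially.
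\end{abstract}

\section{Introduction}
Let $Y_1,Y_2,\dots$ be i.i.d.\ random variables and let $a_1,\dots,a_p$ be real numbers. The AR($p$)-process with coefficients $(a_k)$ and innovations $(Y_n)$ is given by $X_n=0$ for $n\le0$ and
\[
X_n=a_1X_{n-1}+\dots+a_pX_{n-p}+Y_n,\qquad n\ge1 .
\]
Its survival (or persistence) probability is
\[
p_N(x):=\mathbb P\left(X_1\le x,\dots,X_N\le x\right),\qquad x\ge0,
\]
and $p_N:=p_N(0)$. Random walks, where $p_N\asymp N^{-1/2}$, and integrated random walks, where $p_N\asymp N^{-1/4}$ (\cite{ddg}), are the classical examples; both estimates are for centered innovations of finite variance. See \cite{as} for a survey.

\cite{baumgarten} asked for which autoregressive processes $p_N$ has a positive limit, for which it is of polynomial order, and for which it decays faster than any polynomial. For $p=2$, under assumptions on the law of $Y_1$, he answered the question by dividing the plane of coefficients into three explicit semialgebraic regions. \cite{ddy} treated every order for standard Gaussian innovations. They found five regimes, which are read off from the characteristic roots of largest modulus and their multiplicities. In one regime $p_N$ is bounded below, in two it is polynomially small, in one it is exponentially small, and in the last $p_N=\exp(-N^{\alpha+o(1)})$, where $\alpha$ is a rational number with denominator at most $p$.

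Finer results concern the exponential rate. \cite{amz} prove that it exists for several classes of AR($p$)-processes whose innovations have a density, and order one is studied in detail by \cite{hkw} and \cite{abrs}. Much less is known for discrete innovations. \cite{vw} obtain exact asymptotics for $Y_1=\pm1$ when $p=1$ and $0<a_1\le 2/3$.

In this article we consider the classification problem for general order and the simplest innovations,
\begin{equation}\label{eq:coin}
\mathbb P(Y_1=1)=\mathbb P(Y_1=-1)=1/2 .
\end{equation}
One might expect a list of regimes similar to the Gaussian one. We prove that the problem has a negative answer in two senses. There is no list, because essentially every rate of decay occurs. There is also no effective criterion for the three cases in Baumgarten's question, because telling them apart is as hard as the halting problem.

We write $f\precsim g$ if $\limsup f/g<\infty$, and $f\asymp g$ if $f\precsim g\precsim f$. Assumption \eqref{eq:coin} is in force from now on. The results are stated below, and Section~\ref{sec:prelim} contains the tools common to both proofs. Processes with a prescribed rate of decay are constructed in Section~\ref{sec:rates}, and undecidability is proved in Section~\ref{sec:undec}. These two sections are independent, and each has its own notation.

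\subsection{Main results}
The sequence $p_N(x)$ is nonincreasing, and it is at least $2^{-N}$ unless it vanishes. Our first theorem says that, up to polynomial factors, almost nothing else can be said about it.

\begin{thm}\label{thm:rates}
For every $\theta\in(1/2,1)$ there are $p\ge1$ and $K<\infty$ with the following property. If $(q_N)_{N\ge0}$ is any positive sequence with
\[
\theta\le q_{N+1}/q_N\le1,\qquad N\ge0,
\]
then there is an AR($p$)-process with innovations \eqref{eq:coin} such that, for every $x\ge0$,
\[
N^{-K}q_N\precsim p_N(x)\precsim N^{K}q_N,\qquad N\to\infty .
\]
\end{thm}

The statement is false for $\theta<1/2$, as $q_N=\theta^N$ shows. The process does not depend on $x$, so the effect is not caused by a special position of the barrier. Suitable choices of $(q_N)$ give the following.

\begin{cor}\label{cor:rates}
For one fixed $p$, each of the following holds for some AR($p$)-process and all $x\ge0$.
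\begin{enumerate}
\item $-\log p_N(x)\sim f(N)$, where $f$ is any given nondecreasing function with $f(N)/\log N\to\infty$ and $f(N+1)-f(N)\to0$. Examples are $N^\alpha$ for any $\alpha\in(0,1)$, $N/\log N$ and $\log N\log\log N$.
\item $p_N(x)$ decays exponentially, but $N^{-1}\log p_N(x)$ does not converge.
\item $p_N(x)$ is exponentially small along one subsequence and larger than a fixed negative power of $N$ along another.
\end{enumerate}
\end{cor}

For parts 2 and 3, let $q_{N+1}/q_N$ alternate between two values on intervals of rapidly growing length. A process as in part 3 belongs to none of Baumgarten's three classes.

Theorem~\ref{thm:rates} necessarily uses arbitrary real coefficients. For rational coefficients we prove the following.

\begin{thm}\label{thm:undec}
There are integers $p,M\ge1$ and an algorithm which converts any Turing machine, run on the empty input, into a vector $(a_1,\dots,a_p)\in\mathbb Q^p$ whose AR($p$)-process with innovations \eqref{eq:coin} satisfies
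\begin{enumerate}
\item $\lim_{N\to\infty}p_N>0$ if the machine halts and accepts,
\item $p_N\asymp N^{-M}$ if the machine halts and rejects, and
\item $2^{-N}\le p_N\precsim N2^{-N}$ if the machine runs forever.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:undec}
Let $p$ be as in Theorem~\ref{thm:undec} or larger. Choose two of the three properties ``positive limit'', ``polynomial decay'' and ``exponential decay''. No algorithm decides from $(a_1,\dots,a_p)\in\mathbb Q^p$ which of the two holds, even if it is promised that one of them does. Moreover, the set $\set{a\in\mathbb R^p:\lim p_N>0}$ is not semialgebraic.
\end{cor}

Our orders $p$ are large, and we have not tried to reduce them. All our processes have characteristic roots outside the unit disc, and the proofs use the discreteness of the innovations. Unlike Theorem~\ref{thm:rates}, Theorem~\ref{thm:undec} concerns the barrier $0$ only.

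Some ingredients come from the theory of computation. Storing an arbitrary sequence in the digits of a real parameter is a familiar device, see \cite{ss}. We use the counter machines of \cite{minsky} in the arithmetic form of \cite{conway}. Comparisons between multiples of clocks are a known source of undecidability for timed automata (\cite{ad}, \cite{hkpv}). The closest result for linear systems is that of \cite{fopsw}, who show that reachability is undecidable if the inputs range over a finite union of affine subspaces. Here there is one scalar input with values $\pm1$, one scalar inequality and no moving average part, and we have to estimate the probability of the surviving paths.

\section{Autoregressive processes}\label{sec:prelim}
We identify sequences $(F_n)_{n\ge0}$ with power series $F(z)=\sum F_nz^n$. Put
\[
H(z)=\frac1{1-a_1z-\dots-a_pz^p}.
\]
A \emph{path} is a sequence $y\in\set{-1,1}^{\mathbb N_0}$, and $Hy$ is its \emph{output}. If $y_n=-Y_{n+1}$, then $(Hy)_n=-X_{n+1}$. So $p_N(x)$ is the probability that a uniformly distributed path satisfies $(Hy)_n\ge-x$ for all $n<N$.

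Time will be cut into \emph{blocks} of length $M$, and we always write $w=z^M$. For $k\ge0$ and $0\le i<M$, let $F_{k,i}:=F_{kM+i}$. We call $i$ a \emph{position} when we speak of a path and a \emph{row} when we speak of an output. A path \emph{survives $n$ blocks} at level $x$ if $(Hy)_{k,i}\ge-x$ for all $k<n$ and all $i$. This event has probability $p_{Mn}(x)$.

We also use the polyphase notation of signal processing. To $F$ we attach a vector and an $M\times M$ matrix,
\[
\vec F(w)_i=\sum_{k\ge0}F_{k,i}\,w^k,\qquad \mathbf F(w)_{i,s}=\sum_{k\ge0}F_{kM+i-s}\,w^k ,
\]
where $F_n=0$ for $n<0$. The product $FG$ has vector $\mathbf F\vec G$ and matrix $\mathbf F\mathbf G$. The matrix $\mathbf F(0)=(F_{i-s})$ is lower triangular.

The function $H$ has no zeros, which makes it hard to design directly. The next lemma shows that it is enough to avoid zeros in a disc. It is a uniform version of classical approximation with Hermite interpolation.

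\begin{lemma}\label{lem:allpole}
Let $0<R<R'$, $C\ge1$, $\delta>0$ and $M\ge1$. Let $A$ be a real polynomial with $A(0)=1$ and all zeros in $\abs z<R$. There is an integer $p_0$ with the following property. Suppose that $G$ is analytic in $\abs z<R'$, has real coefficients, and satisfies $G(0)=1$ and $1/C\le\abs G\le C$. Then there is a real polynomial $Q$ of degree at most $p_0$, with $Q(0)=1$ and no zeros in $\abs z\le R$, such that
\[
\frac1{AQ}=\frac GA+E,\qquad E_n=0\quad(n<M),\qquad \abs{E_n}\le\delta R^{-n}\quad(n\ge0).
\]
If $A\in\mathbb Q[z]$ and $G$ ranges over polynomials of bounded degree, then the coefficients of $Q$ are fixed rational functions, defined over $\mathbb Q$, of those of $G$.
\end{lemma}
\begin{proof}
Let $V=z^MA$ and fix $r\in(R,R')$. For $\abs z<r$ put
\[
F(z)=\frac1{2\pi i}\oint_{\abs\zeta=r}\frac{d\zeta}{G(\zeta)V(\zeta)(\zeta-z)} .
\]
By Cauchy's formula,
\[
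\Pi(z):=\frac1{G(z)}-V(z)F(z)=\frac1{2\pi i}\oint_{\abs\zeta=r}\frac{V(\zeta)-V(z)}{\zeta-z}\,\frac{d\zeta}{G(\zeta)V(\zeta)}
\]
is a polynomial of degree less than $\deg V$. Let $F^{[n]}$ be the Taylor polynomial of $F$ of degree $n$, and let $Q=\Pi+VF^{[n]}$. Then $1/G-Q=V(F-F^{[n]})$, and $F-F^{[n]}=O((R/r)^n)$ on $\abs z\le R$, uniformly in $G$. So for some $n$ independent of $G$ we have $\abs Q\ge1/(2C)$ on this disc, and
\[
E=\frac{1/Q-G}{A}=\frac{z^MG\,(F-F^{[n]})}{Q}
\]
is analytic and bounded by $\delta$ there. Cauchy's estimate gives the bound on $E_n$. If $G$ is a polynomial, then $\Pi$ is the inverse of $G$ modulo $V$, and $F=(1-\Pi G)/(GV)$. This proves the last assertion.
\end{proof}

\section{Arbitrary rates of decay}\label{sec:rates}
The proof of Theorem~\ref{thm:rates} rests on the following picture. One path $y^*$ survives forever. A path that leaves $y^*$ dies soon, unless it leaves through a designated exit in one of the blocks $t_1<t_2<\dots$. After the exit at $t_j$ it can survive until about block $n_j$ but no longer, and only $O(\log n_j)$ further innovations have to be prescribed to achieve this. Surviving $n\in(n_{j-1},n_j]$ blocks therefore has probability roughly $2^{-Mt_j}$. The numbers $t_j$ and $n_j$ are written into $y^*$, and $H$ is obtained by dividing the desired output by $y^*$.

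Define $\eta\in(0,1/3)$ by $\theta=2^{-(1-3\eta)}$. Let $d\ge4$ be an integer, sufficiently large in terms of $\eta$, and set
\[
L=d+3,\quad M=(2d+3)L,\quad \eps=\frac1{100d^2M},\quad B=2^d,\quad b=B^\eta,\quad \gamma=\frac{\sqrt b}B .
\]
The symbol $O^*(1/B)$ denotes a quantity bounded by $1/B$ times an absolute power of $d$. For large $d$, such a quantity is much smaller than both $\eps$ and $\gamma$. The positive constants $c,C$ and those in $O(\cdot)$ may depend on $d$ and $\eta$. They never depend on $(q_N)$ or on the number $n_1$ chosen below.

\subsection{A system of inequalities}
The positions $1,\dots,d$ are called \emph{data positions}, position $d+1$ is the \emph{switch}, and all other positions are \emph{fixed}. Let
\[
I=\set{2L-1,3L-1,\dots,M-1}.
\]
This is a set of $2d+2$ rows. Row $M-1$ is the \emph{timer}, and row $i_0=M-1-L$ is the \emph{guard}. The other $2d$ rows of $I$ are indexed by the pairs $(s,\pm)$ with $1\le s\le d$. For $i\in I$ we define weights $m_{i,1},\dots,m_{i,d+1}$:
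\begin{itemize}
\item In row $(s,\pm)$, the weight of $s$ is $\pm3d^2$ and the other weights are $2d$.
\item In the guard, all weights are $1$.
\item In the timer, the weights are parameters $m_1,\dots,m_{d+1}\in[-1,1]$.
\end{itemize}
Put $\tau_j=12d^2+2dj$ for $1\le j<L$. For $i\in I$ put
\[
\tau_i=0,\qquad\tau_{i-1}=6d^2,\qquad\tau_{i-s-1}=\tau_{i-s}-m_{i,s}\quad(1\le s\le d+1).
\]
This defines $\tau_1,\dots,\tau_{M-1}\in[0,16d^2]$. Since $\sum_s\abs{m_{i,s}}\le5d^2$, we have $d^2\le\tau_j\le11d^2$ for $j\ge L$, $j\notin I$. Let
\[
T(z)=1+\eps\sum_{j=1}^{M-1}\tau_jz^j,\qquad P_j=T_j-T_{j-1}\quad(0\le j<M),
\]
and let $\bP$ be the lower triangular $M\times M$ matrix $(P_{i-s})$. Then $P_{i-s}=\eps m_{i,s}$ for $i\in I$ and $1\le s\le d+1$. Apart from the $2(d+1)$ values that correspond to weights of the guard or the timer, every $P_j$ satisfies $\abs{P_j}\ge2d\eps$, and its sign does not depend on the parameters.

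A block $v\in\set{-1,1}^M$ is \emph{admissible} if at all fixed positions $s$,
\[
v_s=\operatorname{sign}P_{i_0-s}\quad(s\le i_0),\qquad v_s=\operatorname{sign}P_{M-1-s}\quad(s>i_0).
\]

\begin{lemma}\label{lem:rigid}
\begin{enumerate}
\item If $v\ne(1,\dots,1)$, then $(\bP v)_i\le-1$ for some $i$.
\item Let $v$ be admissible and let $v'\ne v$ be another block. If the only difference is that $v_{d+1}=-1$ and $v'_{d+1}=1$, then $(\bP(v'-v))_i\ge2\eps$ for all $i\in I\setminus\set{M-1}$. Otherwise $(\bP(v'-v))_i\le-2\eps$ for some $i\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $i$ is the first position with $v_i=-1$, then $(\bP v)_i=T_i-2\le-1$. This proves part 1.

Let $e=(v'-v)/2$, so that $e_s\in\set{0,-v_s}$. Consider the first of the following cases that applies.
\begin{itemize}
\item $e_s\ne0$ at a fixed position $s\le i_0$. Then $(\bP e)_{i_0}\le\eps(-2d+d+1)$.
\item $e_s\ne0$ at a data position. The rows $(s,\pm)$ precede $i_0$, so one of them has $(\bP e)_i\le\eps(-3d^2+2d^2)$.
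\item $e_{d+1}=-1$. Then $(\bP e)_{i_0}=-\eps$.
\item $e_s\ne0$ for some $s>i_0$. Then $(\bP e)_{M-1}\le\eps(-2d+1)$.
\end{itemize}
If none applies, then $e$ is the unit vector $\mathbf e_{d+1}$, and $(\bP e)_i=\eps m_{i,d+1}\ge\eps$ for $i\in I\setminus\set{M-1}$.
\end{proof}

\subsection{Construction of the process}
Let
\[
f(n)=M^{-1}\log_2(q_0/q_{Mn}),\qquad F(n)=f(n)+\log_2n .
\]
Then $f(0)=0$ and $0\le f(n+1)-f(n)\le1-3\eta$. Start with a large integer $n_1$, and let $n_{j+1}$ be the least $n$ with $F(n)\ge F(n_j)+\log_2n_j$. Then
\begin{equation}\label{eq:schedule}
n_j<n_{j+1}\le n_j^2,\qquad F(n_{j+1})\le F(n_j)+\log_2n_j+2 .
\end{equation}
Set
\[
t_j=\lceil F(n_j)\rceil,\qquad\ell_j=\lceil3\log_Bn_j\rceil,\qquad\zeta_j=\frac{\gamma B}{\eps(n_j-t_j)} .
\]
If $n_1$ is large, then for all $j$
\[
t_j+\ell_j<t_{j+1},\qquad\log_2n_1\le t_j\le(1-2\eta)n_j,\qquad0<\zeta_j<1 .
\]

We now define the path $y^*$. Its block $0$ is $(1,\dots,1)$, and all later blocks are admissible. The switch is $-1$ exactly in the blocks $t_j$. For $1\le l\le\ell_j$, the data position $s$ of block $t_j+l$ is $+1$ if the binary digit number $d(l-1)+s$ of $\zeta_j$ is $1$. All other data positions in blocks $k\ge1$ are $-1$.

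Two special blocks are needed. The \emph{idle} block $v^0$ is the admissible block with data $-1$ and switch $+1$. The \emph{greedy} block $v^+$ has data $+1$, switch $-1$, and $v^+_s=\operatorname{sign}P_{M-1-s}$ at all fixed positions. Let $\Delta^0$ be the sequence with
\[
\vec\Delta^0(w)=2\mathbf e_{d+1}+\frac w{1-w}\,(v^+-v^0).
\]
None of $y^*,v^0,v^+$ depends on the parameters $m_s$. With one more parameter $\kappa$, put
\[
G_0=T(z)+\kappa(1-Bw)z^{M-d-2}+B^{-3}(1-Bw)^2\sum_{i\in I}z^i,\qquad G=\frac{G_0}{y^*}.
\]
We have $\abs{y^*(z)-(1-w)/(1-z)}\le M\abs w/(1-\abs w)$. Hence, for large $d$,
\begin{equation}\label{eq:ystar}
1/4\le\abs{y^*(z)}\le2M\qquad\text{if }\abs w<3/b,
\end{equation}
and $G$ is analytic in this disc. Define
\[
h_s=\bG(1/B)_{M-1,s},\qquad\psi(w)=\bigl(\bG(w)\vec\Delta^0(w)\bigr)_{M-1}.
\]

\begin{lemma}\label{lem:tune}
For large $d$, there are $m_1,\dots,m_{d+1}\in[-1,1]$ and $\kappa\in(0,2\gamma)$ such that
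\begin{equation}\label{eq:tune}
h_s=\eps2^{-s}\quad(1\le s\le d),\qquad\psi(1/B)=0,\qquad-\psi'(1/B)/B=2\gamma .
\end{equation}
Moreover, $\bG(1/B)=\bP+O^*(1/B)$, and $h_sv^+_s\ge c>0$ for all positions $s$.
\end{lemma}
\begin{proof}
Let $\abs w\le2/B$ and $(m,\kappa)\in[-1,1]^{d+2}$. The matrix of $y^*$ is the lower triangular matrix of ones up to $O^*(1/B)$. Up to an error of the same kind, its inverse is the lower triangular Toeplitz matrix of $1-z$. Therefore
\[
\bG(w)=\bP+\kappa(1-Bw)\mathbf S+O^*(1/B),
\]
where $\mathbf S$ is the lower triangular Toeplitz matrix of $(1-z)z^{M-d-2}$. Since $\mathbf S_{M-1,d+1}=1$, we get
\[
h_s=\eps m_s+O^*(1/B)\quad(1\le s\le d),\qquad\psi(w)=2\eps m_{d+1}+2\kappa(1-Bw)+O^*(1/B).
\]
Cauchy's estimate gives $-\psi'(1/B)/B=2\kappa+O^*(1/B)$. All these quantities are affine in $(m,\kappa)$. So \eqref{eq:tune} has the form
\[
(m_1,\dots,m_{d+1},\kappa)=(2^{-1},\dots,2^{-d},0,\gamma)+\mathcal R(m,\kappa),
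\]
where $\mathcal R$ is affine and is $O^*(1/B)$ on $[-1,1]^{d+2}$. The right side is a contraction of this cube into itself. Its fixed point has $\kappa=\gamma+O^*(1/B)\in(0,2\gamma)$.

It remains to check the signs. At data positions they are given by \eqref{eq:tune}. At fixed positions, $h_s=P_{M-1-s}+O^*(1/B)$ and $\abs{P_{M-1-s}}\ge\eps$. Finally, $\psi(1/B)=0$ means that
\[
(2B-4)\,h_{d+1}=-\sum_{s\ne d+1}h_s(v^+_s-v^0_s).
\]
All terms of the sum are nonnegative, and the term $s=1$ equals $\eps$. So $h_{d+1}\le-\eps/(2B)$.
\end{proof}

Fix these parameters. For $\abs w<3/b$ and large $d$,
\[
\abs{G_0-1}\le0.16+2\gamma\,(4B/b)+MB^{-3}(4B/b)^2\le1/2 .
\]
In view of \eqref{eq:ystar}, Lemma~\ref{lem:allpole} applies with
\[
A=(1-Bw)^2(1-bw),\qquad R^M=2/b,\qquad R'^M=3/b .
\]
Our process is the one with $H=1/(AQ)=G/A+E$.

The output of $y^*$ is $G_0/A+Ey^*$. The coefficient $(G_0/A)_{k,i}$ equals $B^{-3}b^k$ for $i\in I$, and it is at least $\eps(k+1)B^k$ for $i\notin I$. Also $\abs{(Ey^*)_{k,i}}\le C\delta(b/2)^k$. For a small $\delta$ depending only on $d$ and $\eta$, it follows that
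\begin{equation}\label{eq:ref}
cb^k\le(Hy^*)_{k,i}\le Cb^k\quad(i\in I),\qquad(Hy^*)_{k,i}\ge c(k+1)B^k\quad(i\notin I).
\end{equation}
The degree of $AQ$ is bounded by a number $p$ that depends only on $\theta$.

Next, let $\Delta$ be any sequence bounded by $4$, with blocks $\Delta_{(0)},\Delta_{(1)},\dots$. The function $\bG\vec\Delta$ is analytic and $O(1)$ on $\abs w\le2/b$. Taking the residues of $\bG\vec\Delta/A$ at $w=1/B$ and $w=1/b$, we obtain
\begin{equation}\label{eq:response}
(H\Delta)_{k,i}=c_0B^k\bigl(k\,\alpha_i(\Delta)+\beta_i(\Delta)\bigr)+O(b^k),
\end{equation}
where $c_0=(1-b/B)^{-1}$ and
\[
\alpha(\Delta)=(\bG\vec\Delta)(1/B),\qquad\beta(\Delta)=(1-c_0b/B)\,\alpha(\Delta)-(\bG\vec\Delta)'(1/B)/B .
\]
The vectors $\alpha$ and $\beta$ are linear in $\Delta$, and
\begin{equation}\label{eq:ab}
\alpha(\Delta)=\bP\Delta_{(0)}+O^*(1/B),\qquad\abs{\beta(\Delta)}\le C\sum_{l\ge0}(l+1)B^{-l}\abs{\Delta_{(l)}} .
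\end{equation}
By \eqref{eq:tune}, $\alpha_{M-1}(\Delta^0)=0$ and $\beta_{M-1}(\Delta^0)=2\gamma$.

\subsection{The surviving paths}
If a path $y$ first differs from $y^*$ in block $t$, we write $y=y^*+w^t\Delta$. Then
\begin{equation}\label{eq:split}
(Hy)_{t+k,i}=(Hy^*)_{t+k,i}+(H\Delta)_{k,i},\qquad k\ge0 .
\end{equation}
We call $y$ a \emph{$j$-exit} if $t=t_j$ and $\Delta_{(0)}=2\mathbf e_{d+1}$.

\begin{lemma}\label{lem:exit}
There is a constant $C_1$ such that the following holds for $n_j^\pm=n_j\pm\lceil C_1\log n_j\rceil$, provided that $n_1$ is large enough.
\begin{enumerate}
\item Every $j$-exit whose blocks $t_j+1,\dots,t_j+\ell_j$ equal $v^+$ survives $n_j^-$ blocks at level $0$.
\item Fix $x\ge0$. For each $j$, the number of blocks that a $j$-exit can survive at level $x$ is bounded. For all large $j$ it is at most $n_j^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y$ be a $j$-exit and put $\Gamma=\Delta^0-\Delta$. Then $\Gamma_{(0)}=0$ and
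\[
\Gamma_{(l)}=\bigl(v^+-y_{(t_j+l)}\bigr)+\bigl(y^*_{(t_j+l)}-v^0\bigr),\qquad l\ge1 .
\]
In both brackets, the entry at position $s$ is $0$ or $2v^+_s$. By Lemma~\ref{lem:tune},
\[
u:=-\alpha_{M-1}(\Delta)=\alpha_{M-1}(\Gamma)=\sum_{l\ge1}\sum_sB^{-l}\abs{h_s}\abs{\Gamma_{l,s}}=u'+u_j,
\]
where $u'\ge0$ comes from the first bracket and $u_j$ from the second. The choice of the data in $y^*$ and the weights $h_s=\eps2^{-s}$ give
\begin{equation}\label{eq:uj}
u_j=\frac{2\eps}B\,\zeta_j+O(B^{-\ell_j})=\frac{2\gamma}{n_j-t_j}+O(n_j^{-3}).
\end{equation}
Split the sum in \eqref{eq:ab} at $l=\ell_j$ and use $\abs{h_s}\ge c$. This yields $\beta_{M-1}(\Gamma)=O(u\log n_j+n_j^{-2})$. Hence
\begin{equation}\label{eq:timer}
k\,\alpha_{M-1}(\Delta)+\beta_{M-1}(\Delta)=2\gamma-\bigl(k+O(\log n_j)\bigr)u+O(n_j^{-2}).
\end{equation}
Choose $C_1$ so that the term $O(\log n_j)$ has modulus at most $C_1\log n_j-1$.

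In part 1 we have $u'=O(n_j^{-3})$. For $0\le k\le n_j^--t_j$, it follows from \eqref{eq:uj} that \eqref{eq:timer} is at least $2\gamma/n_j-O(n_j^{-2})\ge0$. In the other rows of $I$, Lemma~\ref{lem:rigid} and \eqref{eq:ab} give $\alpha_i(\Delta)\ge\eps$, so that $B^k(k\alpha_i+\beta_i)\ge-C$ for all $k\ge0$. By \eqref{eq:ref}, \eqref{eq:response} and \eqref{eq:split}, the output in block $t_j+k$ is at least
\[
cb^{t_j+k}-Cb^k\quad(i\in I),\qquad c(k+1)B^{t_j+k}-C(k+1)B^k\quad(i\notin I).
\]
Both numbers are positive because $t_j\ge\log_2n_1$ is large. Before block $t_j$ the output is that of $y^*$. This proves part 1.

For every $j$-exit we have $\alpha_{M-1}(\Delta)\le-u_j<0$. So for fixed $j$, the output in the timer tends to $-\infty$, uniformly over all $j$-exits. Now let $k=n_j^+-t_j$. Since $u\ge u_j$, the quantity \eqref{eq:timer} is at most $-\gamma/n_j$. Moreover $k\ge2\eta n_j^+$, that is, $B^k\ge b^{2n_j^+}$. Therefore
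\[
(Hy)_{n_j^+,M-1}\le Cb^{n_j^+}-c\,b^{2n_j^+}/n_j,
\]
which is less than $-x$ for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Recall that $2^{-Mf(n)}=q_{Mn}/q_0$. Since $p_N(x)$ is monotone in $N$ and $q_{N+M}\asymp q_N$, it suffices to consider $N=Mn$ with $n$ large.

For the lower bound, let $j$ be the least index with $n_j^-\ge n$. Then $n_{j-1}\le n+C\log n$, and \eqref{eq:schedule} gives $t_j+\ell_j+1\le f(n)+C\log n$. Part 1 of Lemma~\ref{lem:exit} prescribes only the blocks $0,\dots,t_j+\ell_j$. Hence
\[
p_{Mn}(x)\ge p_{Mn}\ge2^{-M(t_j+\ell_j+1)}\ge n^{-C}q_{Mn}/q_0 .
\]

For the upper bound, fix $x$. Let $y$ survive $n$ blocks at level $x$, and suppose that it first differs from $y^*$ in block $t<n$. There are three cases.

If $t=0$, then $\alpha_i(y)\le-1/2$ for some $i$, by part 1 of Lemma~\ref{lem:rigid} and \eqref{eq:ab}. By \eqref{eq:response}, this is impossible for large $n$.

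If $t\ge1$ and $y$ is not an exit, then $\alpha_i(\Delta)\le-\eps$ for some $i\in I$, by part 2 of Lemma~\ref{lem:rigid}. With $k=n-1-t$, row $i$ of block $n-1$ gives
\[
-x\le Cb^n-c_0B^k(\eps k-C).
\]
For large $n$ this forces $k\le2\eta n$, and so $t\ge f(n)$.

If $y$ is a $j$-exit and $n$ is large, then $n\le n_j^+$ by part 2 of Lemma~\ref{lem:exit}. So $n_j\ge n-C\log n$, and $t\ge f(n_j)\ge f(n)-C\log n$.

Thus for large $n$, every surviving path agrees with $y^*$ in all blocks $k<f(n)-C\log n$. This gives $p_{Mn}(x)\le n^Cq_{Mn}/q_0$.
\end{proof}

\begin{remark}
For given $\theta$, all these processes have the same characteristic roots of largest modulus, namely the $M$-th roots of $B$, each of multiplicity two. With standard Gaussian innovations they would all satisfy $\lim p_N>0$, by Theorem~1.1(a) of \cite{ddy}.
\end{remark}

\section{Undecidability}\label{sec:undec}
We now construct a process whose surviving paths consist of $+1$'s with occasional $-1$'s, where the gaps between the $-1$'s must follow the run of a universal machine. If the machine halts, a path can excite an explosive mode that lifts the constraints. They are lifted forever after acceptance, and for a limited time after rejection.

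\subsection{Computing with linear tests}
The following form of the halting problem goes back to \cite{conway}.

\begin{lemma}\label{lem:conway}
There are an integer $\nu$, positive rationals $r_i$ for $i\in\mathbb Z/\nu\mathbb Z$, and two disjoint sets of residues, called accepting and rejecting (together: terminal), with the following properties. The map $g(n)=r_{n\bmod\nu}\,n$ sends positive integers to positive integers. Given a Turing machine and $n_0$, one can compute $n$ with $\min\set{n,g(n)}\ge n_0$ such that the first terminal residue in the sequence $n,g(n),g(g(n)),\dots$ is accepting if the machine accepts, is rejecting if it rejects, and does not exist if it runs forever.
\end{lemma}
\begin{proof}
By \cite{minsky}, one fixed counter machine simulates every Turing machine from computable initial counter values. It has finitely many counters and states. Its instructions increment a counter, or test a counter for zero and decrement it if it is positive. We give it an accepting and a rejecting final state.

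Assign distinct primes to the counters and states, and let $\nu$ be their product. Encode a configuration as the prime of its state times the counter primes raised to the counter values. One step multiplies the code by a rational number that depends only on which of these primes divide it. This defines $r_i$. Put $r_i=1$ for final states and for residues that are not divisible by exactly one state prime. To make $n$ and $g(n)$ large, multiply the initial code by a power of a prime that does not divide $\nu$.
\end{proof}

Fix an input $n$. A \emph{label} is either a triple $(e,u,v)\in\set{0,1}\times(\mathbb Z/\nu\mathbb Z)^2$ or the symbol $*$. A triple has \emph{colour} $e$, and it is accepting, rejecting or terminal if $u-v$ is. A \emph{history} places at most one label at each time $k\ge1$, and a placed label is a \emph{mark}. Let $\xi_a(w)$ be the sum of $w^k$ over the times $k$ that carry the label $a$. We also add two virtual nonterminal marks, one of colour $0$ at time $-n$ and one of colour $1$ at time $0$.

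At time $k\ge1$, a mark placed at $l<k$ has \emph{age} $k-l$. Let $x_e$ be the age of the youngest mark of colour $e$. The label $(e,u,v)$ is \emph{legal} at time $k$ if
\begin{equation}\label{eq:legal}
x_e\equiv u,\quad x_{1-e}\equiv v\pmod\nu,\qquad x_{1-e}=r_{u-v}\,(x_e-x_{1-e}),
\end{equation}
and the youngest coloured mark is not terminal. The label $*$ is legal if the youngest coloured mark is terminal.

By \eqref{eq:legal}, legal marks alternate in colour, and each gap is the image under $g$ of the previous gap. So the coloured marks of a history with only legal marks form an initial segment of one fixed sequence, which we call the \emph{computation}. Its marks are at the times $g(n),\,g(n)+g(g(n)),\dots$, and their values of $u-v$ are the residues of $n,g(n),\dots$. The computation is infinite if the machine runs forever. Otherwise it ends at some time $t_0$ with an accepting or rejecting mark. The label $*$ is legal exactly when this last mark has been placed.

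Write $r_i=\alpha_i/\beta_i$ with positive integers $\alpha_i,\beta_i$, and put
\[
\Gamma=\max_i(\alpha_i+\beta_i),\qquad A_1(w)=\prod_{\gamma=1}^\Gamma\bigl(1-(10^{-\gamma}w)^\nu\bigr).
\]

\begin{lemma}\label{lem:tests}
To each label one can attach finitely many \emph{tests} $\varphi=(\varphi(k))_{k\ge1}$, which are functions of the history, such that the following holds.
\begin{enumerate}
\item $\sum_k\varphi(k)w^k=U(w)+\sum_aV_a(w)\xi_a(w)$, where $A_1U$ and $A_1V_a$ belong to $w\mathbb Q[w]$. The $V_a$ do not depend on $n$. For $n$ in a given residue class, $A_1U$ is a fixed polynomial in $w$ and $10^{-n}$.
\item $\abs{\varphi(k)}\le1$ for every history.
\item Let $m=\min\set{x_0,x_1}$. If the label is legal at time $k$, all its tests satisfy $\varphi(k)\ge\frac1210^{-\Gamma m}$. Otherwise one of them satisfies $\varphi(k)\le-\frac1210^{-\Gamma m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
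Let $\mathcal M$ be a set of earlier coloured marks, selected by their colour, by being terminal or not, or by their age modulo $\nu$. For an integer $\gamma\in[1,\Gamma]$, let $S(\mathcal M,\gamma)$ be the sum of $10^{-\gamma\cdot\mathrm{age}}$ over $\mathcal M$. Summing geometric series shows that it has the form in part 1. If $x$ is the least age in $\mathcal M$, with $x=\infty$ for the empty set, then
\[
10^{-\gamma x}\le S(\mathcal M,\gamma)\le\tfrac{10}9\,10^{-\gamma x}.
\]
Take two such sets, not both empty. The \emph{comparison} $S(\mathcal M,\gamma)-3S(\mathcal M',\gamma')$ is positive if $\gamma x<\gamma'x'$ and negative otherwise. Its modulus lies between $\frac1210^{-\min\set{\gamma x,\gamma'x'}}$ and $1$. Every test will be a comparison or the negative of one.

To find out whether the youngest coloured mark is terminal, compare the terminal with the nonterminal marks, using $\gamma=\gamma'=1$. The equation in \eqref{eq:legal} reads $(\alpha+\beta)x_{1-e}=\alpha x_e$, with $\alpha=\alpha_{u-v}$ and $\beta=\beta_{u-v}$. It holds if and only if the two comparisons that express ``$<$'' and ``$>$'' are both negative. These three tests always have modulus at least $\frac1210^{-\Gamma m}$.

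To test $x_e\equiv u$, compare the marks of colour $e$ whose age is congruent to $u$ with the other marks of colour $e$, using $\gamma=\gamma'=1$. Proceed in the same way for $x_{1-e}\equiv v$. These two tests matter only if the equation holds. In that case $x_0,x_1\le\Gamma m$, so their modulus is also at least $\frac1210^{-\Gamma m}$.
\end{proof}

\subsection{Construction of the process}
Number the labels $a=1,\dots,J$. Let $L$ be the total number of tests plus $3$, and put
\[
M=2L(J+1),\qquad c_a=2La,\qquad I=\set{M-L,\dots,M-1}.
\]
Block $0$ of a path is \emph{regular} if it is $(1,\dots,1)$. A block $k\ge1$ is regular if it contains no $-1$, or a single $-1$ at a position $c_a$. In the second case we read it as the mark $a$ at time $k$.

Row $M-L$ is the \emph{timer}, and rows $M-L+1$ and $M-L+2$ are the \emph{guards}. Each of the other rows of $I$ carries one test. The numbers $i-c_a$ with $i\in I$ and $1\le a\le J$ are distinct. They fill $J$ nonadjacent intervals of length $L$ inside $[L,M-2L-1]$. Put $\omega_0=0$, and for $1\le j<M$ put
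\[
\omega_j=\begin{cases}1,&j=i-c_a\text{ for a guard }i\text{ and some label }a,\\3,&j=i-c_a\text{ where row }i\text{ carries a test of the label }a,\\2,&\text{otherwise.}\end{cases}
\]
For a history define
\[
\rho(k)=\sum_{l:\;*}(k-l)2^{k-l},\qquad\chi(k)=\sum_{l:\text{ accepting}}(k-l)2^{k-l}+\sum_{l:\text{ rejecting}}2^{k-l},
\]
where the sums run over the times $l<k$ with a mark of the stated kind. With a parameter $\kappa\in(0,1]$, set
\[
\Phi_i(k)=\begin{cases}5+\chi(k)-2\rho(k)&\text{if $i$ is the timer},\\3+\kappa\rho(k)&\text{if $i$ is a guard},\\6+\varphi(k)+\kappa\rho(k)&\text{if $i$ carries the test }\varphi .\end{cases}
\]
Then $\sum_{k\ge1}\Phi_i(k)w^k=U_i+\sum_aV_{i,a}\xi_a$. Here $U_i$ and $V_{i,a}$ are rational functions of $w$ that vanish at $0$, and their denominators divide
\[
A=(1-w)(1-2w)^2A_1(w).
\]
Define $Z^{(0)},\dots,Z^{(M-1)}$ successively by
\[
Z^{(j)}(w)=\begin{cases}U_j,&j\in I,\\Z^{(j-1)}-\frac12V_{i,a},&j=i-c_a,\ i\in I,\\2\Lambda w/(1-2w)^2,&\text{otherwise.}\end{cases}
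\]
We choose the integer $\Lambda$ so large that, for all $j\notin I$, all $k$ and all $\kappa$, the coefficient of $w^k$ in $Z^{(j)}$ is at least $k2^k$. Put
\[
Z(z)=\sum_{j=0}^{M-1}z^j\bigl(\omega_0+\dots+\omega_j+Z^{(j)}(w)\bigr),\qquad G=1+\eps AZ .
\]
The polynomial $AZ$ vanishes at $0$. Its degree and its coefficients are bounded uniformly in $n$ and $\kappa$. Let $R^M=10^{\Gamma+1}$, and fix a rational $\eps\in(0,1/(10M))$ such that $\abs{G-1}\le1/2$ on $\abs z\le2R$ for all $n$ and $\kappa$. Lemma~\ref{lem:allpole} then provides $Q$ and $E$, and we define
\begin{equation}\label{eq:H}
H=\frac{1-z}{AQ}=(1-z)\Bigl(\frac1A+\eps Z+E\Bigr).
\end{equation}
Since $1-z$ divides $A$, the function $H$ belongs to an autoregressive process. In the lemma we take $\delta\le\eps/4$ so small that
\begin{equation}\label{eq:delta}
2\delta\sum_{j\ge(m-1)M}R^{-j}\le\frac\eps4\,10^{-\Gamma m}\qquad\text{for all }m\ge1 .
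\end{equation}

By \eqref{eq:H}, $H_{k,i}=O((k+1)2^k)$ uniformly in $n$ and $\kappa$. So there is $C_0$, independent of $n$ and $\kappa$, such that two paths $y,y'$ which agree before block $t$ satisfy
\begin{equation}\label{eq:perturb}
\abs{(Hy)_{k,i}-(Hy')_{k,i}}\le C_0(k-t+1)2^{k-t},\qquad k\ge t .
\end{equation}
Finally, fix an integer $\ell\ge1$ with $C_02^{-\ell}\le\eps/4$ and put $\kappa=1/(\ell2^{\ell+2})$. We only consider inputs with $g(n)\ge\ell$, as Lemma~\ref{lem:conway} allows.

None of these constants depends on $n$. Hence the order of the process is at most a fixed number $p$. On each residue class of $n$, its coefficients are fixed rational functions of $10^{-n}$, defined over $\mathbb Q$. In particular, they are rational and computable from $n$.

\subsection{The surviving paths}
Survival now always refers to level $0$. For a path $y$ let $D=(1-z)y$, and let $\mu$ be the indicator sequence of its entries $-1$. Thus $D=1-2(1-z)\mu$.

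\begin{lemma}\label{lem:formula}
Let $k\ge1$ and suppose that the blocks $0,\dots,k-1$ of $y$ are regular. Let $m$ be the age at time $k$ of the youngest earlier mark, real or virtual. Then for $i\in I$,
\[
(Hy)_{k,i}=D_{k,i}+\eps\bigl(\Phi_i(k)-2\Omega_i\bigr)+\mathrm{err},\qquad\Omega_i:=\sum_{s\le i:\ y_{k,s}=-1}\omega_{i-s},
\]
where $\abs{\mathrm{err}}\le\frac\eps410^{-\Gamma m}$.
\end{lemma}
\begin{proof}
By \eqref{eq:H}, $Hy=D/A+\eps ZD+ED$. In the blocks before $k$, the sequence $D$ vanishes except at time $0$ and at the positions $c_a,c_a+1$ of blocks with mark $a$. None of these positions is in $I$. Since $1/A$ is a series in $w$ with constant term $1$, we get $(D/A)_{k,i}=D_{k,i}$.

Next, $ZD=Z-2(1-z)Z\mu$, and $Z_{k,i}$ is the coefficient of $w^k$ in $U_i$. A mark $a$ at time $l<k$ contributes the coefficient of $w^{k-l}$ in $-2(Z^{(i-c_a)}-Z^{(i-c_a-1)})=V_{i,a}$. An entry $-1$ at position $s\le i$ of block $k$ contributes $-2\omega_{i-s}$. So $(ZD)_{k,i}=\Phi_i(k)-2\Omega_i$.

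Finally, $E_j=0$ for $j<M$. Hence $(ED)_{k,i}$ involves only the entries of $D$ before block $k$, and the nonzero ones lie in blocks up to $k-m$. The bound follows from \eqref{eq:delta}.
\end{proof}

The next two lemmas show that the surviving paths are essentially those with legal histories.

\begin{lemma}\label{lem:sound}
A path that survives one block has a regular block $0$. Let $k\ge1$. Suppose that $y$ survives $k+1$ blocks, that its blocks before $k$ are regular, and that $\kappa\rho(k)\le1/2$. Then block $k$ is regular. If moreover there is no $*$ before $k$, then the mark in block $k$, if there is one, is legal.
\end{lemma}
\begin{proof}
We have $(Hy)_{0,i}=D_{0,i}+\eps\sum_{s\le i}\omega_{i-s}y_s$, and the last term is less than $1$. Survival gives $D_{0,i}\ge0$ for all $i$, so block $0$ is regular.

Now let $k\ge1$ and $i>M-L$. Lemma~\ref{lem:formula} gives $0\le D_{k,i}+8\eps$, so $D_{k,i}\ge0$. Thus block $k$ is nondecreasing on the positions $M-L,\dots,M-1$. In particular, at least one guard has $D_{k,i}=0$. Such a guard satisfies
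\[
0\le3+\tfrac12+\tfrac14-2\Omega_i,\qquad\text{that is,}\qquad\Omega_i\le1 .
\]
Since $\omega_1=\omega_2=2$, it follows that $y_{k,M-L}=1$. So the last $L$ entries of the block are all $1$, and $D_{k,i}=0$ for all $i>M-L$. Therefore both guards have $\Omega_i\le1$.

It follows that the block contains at most one $-1$, and that its position $s$ satisfies $\omega_{M-L+1-s}=\omega_{M-L+2-s}=1$. The indices $j$ with $\omega_j=1$ form isolated pairs, one for each label. Hence $s=c_a$ for some $a$.

If there is no earlier $*$, then $\rho(k)=0$, and a row that carries a test $\varphi$ of $a$ has output $\eps\varphi(k)+\mathrm{err}$. By part 3 of Lemma~\ref{lem:tests}, one of these outputs would be negative if $a$ were not legal.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that all blocks of $y$ are regular, that all its marks are legal, and that no mark follows a $*$. Put $\rho(0)=\chi(0)=0$. Then for all $k\ge0$,
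\[
(Hy)_{k,i}>\eps\kappa\rho(k)\quad(i\ne M-L),\qquad(Hy)_{k,M-L}>\eps\bigl(\chi(k)-2\rho(k)\bigr).
\]
\end{lemma}
\begin{proof}
In block $0$ the output is $1$ in row $0$ and $\eps(\omega_0+\dots+\omega_i)>0$ in the other rows.

Let $k\ge1$ and $i\in I$. We apply Lemma~\ref{lem:formula}, where now $D_{k,i}=0$. Suppose that row $i$ carries a test of the mark in block $k$. Then $\rho(k)=0$, and the output $\eps\varphi(k)+\mathrm{err}$ is positive by Lemma~\ref{lem:tests}. In all other cases $\Omega_i\le2$, and $\Omega_i\le1$ for the guards. The claim then follows from the definition of $\Phi_i$.

Let $k\ge1$ and $i\notin I$. The constant path $1$ has output $1/A+\eps Z+E$. As $1/A$ has nonnegative coefficients, this output is at least $\eps k2^k-\delta$ at $(k,i)$. The path $y$ agrees with the constant path before block $\ell$, because $g(n)\ge\ell$. So \eqref{eq:perturb} gives $(Hy)_{k,i}>\eps k2^{k-1}\ge\eps\rho(k)$.
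\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Given the machine, compute $n$ by Lemma~\ref{lem:conway} and take the process \eqref{eq:H}. By monotonicity it suffices to estimate $p_{MT}$ as $T\to\infty$. The constants $c$ and $C$ below may depend on $n$. By Lemma~\ref{lem:sound} and induction, a path that survives $T$ blocks has regular blocks and legal marks up to and including its first $*$, or in all $T$ blocks if there is no $*$.

\emph{The machine runs forever.} Then $*$ is never legal. So the first $T$ blocks of a surviving path carry an initial segment of the computation, and there are at most $T$ possibilities. Hence $p_{MT}\le T2^{-MT}$. The constant path $1$ survives forever by Lemma~\ref{lem:complete}, so $p_N\ge2^{-N}$.

\emph{The machine accepts.} Let $y$ carry the whole computation, a $*$ at time $t_0+2$, and nothing else. Then $\chi(k)\ge4\rho(k)$. By Lemma~\ref{lem:complete}, there is $c>0$ with $(Hy)_{k,i}\ge c(k+1)2^k$ for all $k$ and $i$. Choose $t$ with $C_02^{-t}\le c$. By \eqref{eq:perturb}, every path that agrees with $y$ before block $t$ survives forever. Hence $\lim p_N\ge2^{-Mt}$.

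\emph{The machine rejects.} For the lower bound, let $y$ carry the whole computation, a $*$ at time $t=t_0+\lceil\log_2(3T)\rceil$, and nothing else. For $t<k<T$ we have
\[
\chi(k)=2^{k-t_0}\ge3(k-t)2^{k-t}=3\rho(k).
\]
By Lemma~\ref{lem:complete}, $(Hy)_{k,i}>\eps\kappa\rho(k)$ for all $k<T$ and all $i$. Fix $\ell'\ge1$ with $C_02^{-\ell'}\le\eps\kappa$. By \eqref{eq:perturb}, every path that agrees with $y$ before block $t+\ell'$ survives $T$ blocks. Hence $p_{MT}\ge2^{-M(t+\ell')}\ge cT^{-M}$.

For the upper bound, let $y$ survive $T$ blocks and have its first $*$ at time $t<T$. We claim that
\begin{equation}\label{eq:late}
t\ge\log_2T-C .
\end{equation}
We may assume that $t+\ell<T-1$. For $k\le t+\ell$ we have $\rho(k)\le\sum_{l=1}^\ell l2^l\le\ell2^{\ell+1}$, so $\kappa\rho(k)\le1/2$. By Lemma~\ref{lem:sound} and induction, the blocks up to $t+\ell$ are regular. Let $y'$ agree with $y$ on these blocks and be equal to $1$ afterwards, and let $k=T-1$.

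In the history of $y'$, accepting marks can occur only after $t$. They contribute at most $(k-t)2^{k-t}$ to $\chi(k)$, and the rejecting marks contribute at most $2^k$. Also $\rho(k)\ge(k-t)2^{k-t}$. Lemma~\ref{lem:formula} for $y'$, together with \eqref{eq:perturb}, gives
\[
0\le(Hy)_{k,M-L}\le\eps\bigl(6+2^k-(k-t)2^{k-t}\bigr)+\frac\eps4(k-t)2^{k-t}.
\]
Hence $k-t\le C2^t$, which proves \eqref{eq:late}.

So a path that survives $T$ blocks is of one of two kinds. Either it agrees, in all blocks before $\log_2T-C$, with the path that carries the whole computation and nothing else. Or its first $T$ blocks carry one of the finitely many proper initial segments of the computation. Therefore $p_{MT}\le CT^{-M}+C2^{-MT}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undec}]
Larger orders are obtained by appending zero coefficients. A Turing machine can be modified so that it accepts whenever it halts, or so that it rejects whenever it halts. By Theorem~\ref{thm:undec}, an algorithm that separates exponential decay from one of the other two properties would therefore solve the halting problem. An algorithm that separates a positive limit from polynomial decay would separate the accepting from the rejecting machines. (As usual, the algorithm must halt on every input.) This is impossible by the standard diagonal argument.

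Finally, suppose that $\set{a\in\mathbb R^p:\lim p_N>0}$ is semialgebraic. On each residue class of $n$ our coefficients are rational functions of $10^{-n}$, and a semialgebraic subset of the line is a finite union of intervals. So for large $n$, the property $\lim p_N>0$ would depend only on $n$ modulo $\nu$. Since Lemma~\ref{lem:conway} provides arbitrarily large inputs, acceptance would be decidable, a contradiction.
\end{proof}

\end{document}
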